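\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\Var{{\rm Var}}
\def\ep{\varepsilon}

\begin{document}

\title[The Chen--Stein method in relative entropy]{THE CHEN--STEIN METHOD IN RELATIVE ENTROPY \\ WITH APPLICATIONS TO DEPENDENT EVENTS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The relative entropy of an arbitrary distribution on the non-negative integers from the Poisson law is bounded, with the best possible constant, in terms of its defect in the Chen--Stein identity. For events with a dependency graph, we deduce that the relative entropy is at most a multiple of the square of the classical total variation bound plus a term due to large clusters, uniformly in the mean. For subgraph counts in random graphs, this gives the exact order of the relative entropy.
\end{abstract}

\maketitle

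\section{{\bf Introduction}}

\noindent
Consider a finite family of indicators $X_i$, not assumed independent, and put
$$
p_i=\E X_i,\qquad W=\sum_i X_i,\qquad \lambda=\E W>0,\qquad \sigma^2=\Var(W).
$$
We compare the probabilities $w_k=\P\{W=k\}$ with the probabilities $v_k=e^{-\lambda}\lambda^k/k!$ of a Poisson random variable $Z$.

A graph on the set of indices is a dependency graph if any two disjoint subfamilies with no edge between them are independent. Let $N_i$ consist of $i$ and its neighbours, and define
$$
b_1=\sum_i\sum_{j\in N_i}p_ip_j,\qquad
b_2=\sum_i\sum_{j\in N_i,\,j\ne i}\E X_iX_j,\qquad
\theta=\frac{b_1+b_2}{\lambda}.
$$
Thus $\sigma^2-\lambda=b_2-b_1$. Many applications of the Poisson approximation rest on the following estimate, which goes back to Chen \cite{Ch} and to Arratia, Goldstein and Gordon \cite{AGG}.

\vskip3mm
{\bf Theorem 1.1} \cite[Theorem 1.A]{BHJ}. {\sl For any dependency graph,
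$$
d(W,Z)=\sum_{k\ge0}|w_k-v_k|\le 2\theta .
$$}

We are interested in a counterpart for the relative entropy
$$
D=D(W||Z)=\sum_{k\ge0}w_k\log\frac{w_k}{v_k}.
$$
For independent summands, $\theta=\lambda_2/\lambda$ with $\lambda_2=\sum p_i^2$, and the answer is known:
\begin{equation}
\tfrac14\,\theta^2\le D\le \chi^2(W,Z)\le C\theta^2\qquad(\theta\le 1/2). \tag{1.1}
\end{equation}
The lower bound is due to Harremo\"es, Johnson and Kontoyiannis \cite{HJK}. The upper bound was obtained by Zacharovas and Hwang \cite{ZH}, and through non-uniform density estimates by Bobkov, Chistyakov and G\"otze \cite{BCG1}, who treated the remaining range of $\theta$ in \cite{BCG2}. Both proofs of the upper bound use the factorization of the generating function of $W$.

Much less is known under dependence. Kontoyiannis, Harremo\"es and Johnson \cite{KHJ} showed, in terms of the Shannon entropy $H$, that
\begin{equation}
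D\le\lambda_2+\sum_i H(X_i)-H\big((X_i)_i\big). \tag{1.2}
\end{equation}
As they point out, this often misses the correct rate. It has neither the square nor the factor $1/\lambda$ present in (1.1). Their sharper estimate for independent summands uses a discrete Fisher information, as do the bounds in \cite{LS}. For the difference $H(Z)-H(W)$ under dependence, see Sason \cite{Sa} and Daly \cite{Da}. Moreover, the passage through $\chi^2$ is not available in general: for the number of triangles in a random graph, $\chi^2$ tends to infinity in the very range where the Poisson approximation is valid (Section 7).

Nevertheless, the quadratic rate survives. For $j\in N_i$ and $r=0,1,\dots$, put
$$
Y_{ij}=p_iX_j+X_iX_j1_{\{j\ne i\}},\qquad S_{ij}=\sum_{l\in N_i\cup N_j}X_l,\qquad
\theta_r=\frac1\lambda\sum_i\sum_{j\in N_i}\E\,Y_{ij}\binom{S_{ij}}r .
$$
Then $\theta_0=\theta$, while $\theta_r$ involves only the outcomes with at least $r$ successes near the pair $i,j$. Let $\mu=\max_i\sum_{j\in N_i}p_j$.

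\vskip3mm
{\bf Theorem 1.2.} {\sl Suppose that $\lambda\ge1$, $\theta\le1$ and $\mu\le 1/100$. Then, for every integer $r\ge2$,
\begin{equation}
D(W||Z)\le C_r\,(\theta^2+\theta_r), \tag{1.3}
\end{equation}
where $C_r$ depends on $r$ only. If in addition all degrees of the graph are at most $\Delta$, then
\begin{equation}
c_\Delta\Big(\frac{\sigma^2}{\lambda}-1\Big)^2\le D(W||Z)\le C_\Delta\,\theta^2 . \tag{1.4}
\end{equation}}

The two sides of (1.4) have the same order unless $b_1$ and $b_2$ nearly cancel. In the independent case, this recovers the order of $D$ in (1.1) for $\lambda\ge1$ and $\max p_i\le1/100$. The bound (1.3) places no restriction on the degrees, and the term $\theta_r$ cannot be omitted. It is harmless in the following classical problem.

\vskip3mm
{\bf Theorem 1.3.} {\sl Fix a graph $\Gamma$ with $v_\Gamma$ vertices, none of them isolated, and $e_\Gamma\ge2$ edges. Let $W$ count the copies of $\Gamma$ in the random graph $G(n,p)$, where $n\ge2v_\Gamma$ and $p\le1/4$. If $\lambda\ge1$ and $\sigma^2\le(1+\frac1{300})\lambda$, then
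$$
c_\Gamma\Big(\frac{\sigma^2}{\lambda}-1\Big)^2\le D(W||Z)\le C_\Gamma\Big(\frac{\sigma^2}{\lambda}-1\Big)^2 .
$$}

Both theorems come from an inequality that requires no dependence structure at all. Let $W$ be any non-negative integer-valued random variable with finite mean $\lambda>0$. Let $W^*$ have the distribution $\P\{W^*=k\}=(k+1)w_{k+1}/\lambda$. The Chen--Stein identity says that $W^*$ and $W$ have the same distribution exactly when $W$ is Poisson. We measure the defect by
$$
\nu_k=\lambda\,\big(\P\{W^*\ge k\}-\P\{W\ge k\}\big),\qquad k\ge1,
$$
and introduce the convex functions
$$
\Psi_k(x)=\int_0^x\frac{x-t}{(\lambda+t)(k+t)}\,dt,\qquad x\ge-\min(k,\lambda).
$$

\vskip2mm
{\bf Theorem 1.4.} {\sl For every such $W$,
\begin{equation}
D(W||Z)\le\sum_{k\ge1}w_k\,\Psi_k\Big(\frac{\nu_k}{w_k}\Big), \tag{1.5}
\end{equation}
where a term with $w_k=0$ is understood as $\nu_k\Psi_k'(\infty)$. For no $\lambda$ can the right-hand side be multiplied by a constant smaller than $1$.}

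\vskip3mm
Near the origin, $\Psi_k(x)$ behaves like $x^2/(2\lambda k)$, which produces the square in (1.3). At infinity it grows linearly, so a rare cluster is charged in proportion to its probability. Unlike the Fisher information, the right-hand side of (1.5) contains no ratios $w_{k+1}/w_k$, and $\nu_k$ is exactly what a size-bias coupling controls.

\vskip3mm
{\bf Corollary 1.5.} {\sl With an absolute constant $C$, for any coupling of $W$ and $W^*$,
\begin{equation}
D(W||Z)\le C\log(2+\lambda)\,\frac1\lambda\sum_{k\ge1}|\nu_k|\le C\log(2+\lambda)\,\E\,|W^*-W|. \tag{1.6}
\end{equation}}

Hence every total variation estimate obtained by the coupling method of \cite{BHJ} has an entropic version. In this generality, the logarithm is necessary.

Several ingredients have earlier sources. The ratio $\nu_k/w_k$ equals $\tau(k)-\lambda$, where $\tau$ is the discrete Stein kernel. This kernel, and the difference of tails defining $\nu_k$, were used for total variation bounds in \cite{PU}, \cite{DLU}. For the Gaussian law, Ledoux, Nourdin and Peccati \cite{LNP} bounded the relative entropy by a Stein discrepancy combined with the Fisher information. The change of variable in our proof of (1.5) is a one-dimensional moment map in the sense of Cordero-Erausquin and Klartag \cite{CK}; Fathi \cite{F} related such maps to Stein kernels. The repeated use of the Chen--Stein bound in Section 5 follows the idea of Barbour's expansions \cite{B}.

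After some preliminaries in Section 2, we prove (1.5) in Section 3 and turn it into non-uniform bounds in Section 4. Section 5 contains the proof of (1.3), and Section 6 the proofs of (1.4) and Theorem 1.3. Sharpness and examples are left to Section 7. The letters $c,C$ denote positive constants, which are absolute unless a dependence is indicated.

\section{{\bf Elementary Relations}}

\noindent
With $f(x)=x\log x-x+1\ge0$, we have $D=\sum_k v_kf(w_k/v_k)$. We need three properties of $f$:
\begin{equation}
f(x)\ge x(\log x-1)_+,\qquad f(x)\ge\frac{(x-1)^2}{2\max(1,x)},\qquad f(x)\le8f\Big(\frac{1+x}2\Big). \tag{2.1}
\end{equation}
The first is clear, and the second follows from $f''(x)=1/x$. For the third, compare second derivatives when $x\ge1$. When $x\le1$, use $f(x)\le(1-x)^2\le8f(\frac{1+x}2)$.

The quantities
$$
T_k=\E\,(W-\lambda)1_{\{W>k\}}=\sum_{j\le k}(\lambda-j)w_j
$$
are non-negative and tend to zero. Since $\lambda\,\P\{W^*\ge k\}=\E\,W1_{\{W>k\}}$,
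\begin{equation}
T_k=\nu_k+\lambda w_k,\qquad T_{k-1}=\nu_k+kw_k\qquad(k\ge1). \tag{2.2}
\end{equation}
In particular, $\nu_k\ge-\min(k,\lambda)\,w_k$, so the terms in (1.5) are well defined. For a fixed mean, $\nu$ depends linearly on the distribution, and it vanishes for the Poisson law.

For $k\ge1$, put
$$
m_k(s)=(1-s)\lambda+sk,\qquad \ell_k=\int_0^1\frac{ds}{m_k(s)} .
$$
Thus $\ell_k=\frac{\log k-\log\lambda}{k-\lambda}$ if $k\ne\lambda$. Because $\int_0^1(m_k(s)+t)^{-2}ds=\frac1{(\lambda+t)(k+t)}$, Taylor's formula gives
\begin{equation}
\Psi_k(x)=x\ell_k-\int_0^1\log\Big(1+\frac x{m_k(s)}\Big)\,ds. \tag{2.3}
\end{equation}
Hence $\Psi_k'(\infty)=\ell_k$. A direct integration also shows that
\begin{equation}
\int_0^1\log m_k(s)\,ds=\log\lambda+k\ell_k-1. \tag{2.4}
\end{equation}
We write $G_k(u,y)=u\Psi_k(y/u)$ for $u>0$, and $G_k(0,y)=y\ell_k$. Being the perspective of a convex function, $G_k$ is jointly convex and positively homogeneous. It is non-negative, and $G_k(u,0)=0$.

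\section{{\bf Proof of the Inequality (1.5)}}

\noindent
As in \cite{KHJ}, we first mix with the Poisson law. Replacing $w$ by $(1-\ep)w+\ep v$ keeps the mean. By convexity, it does not increase $\sum_kG_k(w_k,\nu_k)$. By Fatou's lemma, the relative entropy of $w$ is at most the lower limit, as $\ep\to0$, of that of the mixture. We may therefore assume that $w_k\ge\ep v_k$ for all $k$, with some $\ep>0$.

Let $F_k=\P\{W\le k\}$ and $V_k=\P\{Z\le k\}$. Define continuous functions $T$ and $I$ on $[0,1]$, vanishing at $0$, by giving them the slope $\lambda-k$ on $[F_{k-1},F_k]$ and on $[V_{k-1},V_k]$, respectively. Both are concave, positive on $(0,1)$, and zero at $1$. Also, $T(F_k)=T_k$ and $I(V_k)=\lambda v_k$. By (2.2), for $k\ge1$ and $0\le s\le1$,
\begin{equation}
T(F_k-sw_k)=w_km_k(s)+\nu_k,\qquad I(V_k-sv_k)=v_km_k(s). \tag{3.1}
\end{equation}
Introduce
$$
y(u)=\int_{1/2}^u\frac{dt}{I(t)},\qquad z_k=y(F_k)-y(V_k).
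$$
The second identity in (3.1) gives $y(V_k)-y(V_{k-1})=\ell_k$.

Fix $k\ge1$. The function $\log I(u)-(\lambda-k)y(u)$ has derivative $(I'(u)-(\lambda-k))/I(u)$. It therefore attains its maximum on $[V_{k-1},V_k]$, that is,
$$
\log I(u)\le\log(\lambda v_k)+(\lambda-k)\big(y(u)-y(V_k)\big),\qquad0<u<1.
$$
Combine this with $\log(T/I)\le T/I-1$. For $F_{k-1}<u<F_k$, we have $T'(u)=\lambda-k$, and so
$$
\log T(u)\le\log(\lambda v_k)-1+\frac d{du}\Big[T(u)\big(y(u)-y(V_k)\big)\Big].
$$
Integration over this interval yields
$$
\int_{F_{k-1}}^{F_k}\log T(u)\,du\le w_k\big(\log(\lambda v_k)-1\big)+T_kz_k-T_{k-1}z_{k-1}+T_{k-1}\ell_k .
$$
By (3.1) and (2.4), the left-hand side equals
$$
w_k\big(\log(\lambda w_k)+k\ell_k-1\big)+w_k\int_0^1\log\Big(1+\frac{\nu_k}{w_km_k(s)}\Big)\,ds .
$$
Substituting $T_{k-1}=\nu_k+kw_k$ and using (2.3), we obtain
\begin{equation}
w_k\log\frac{w_k}{v_k}\le G_k(w_k,\nu_k)+T_kz_k-T_{k-1}z_{k-1}. \tag{3.2}
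\end{equation}

For $k=0$, note that $I(u)\le\lambda u$, with equality when $u\le v_0$. Hence $\lambda z_0\ge\log(w_0/v_0)$, which means that $w_0\log(w_0/v_0)\le T_0z_0$. Adding this to (3.2) for $k=1,\dots,n$, we get
$$
\sum_{k=0}^nw_k\log\frac{w_k}{v_k}\le\sum_{k=1}^nG_k(w_k,\nu_k)+T_nz_n .
$$
Finally, let $n>\lambda$. Then $I(u)\ge(n+1-\lambda)(1-u)$ for $u\ge V_n$, while $1-F_n\ge\ep(1-V_n)$. Thus $z_n\le\log(1/\ep)$. Since $0\le T_n\to0$, the inequality (1.5) follows. \qed

\vskip3mm
{\bf Remark 3.1.} The argument applies to any target distribution $(v_k)_{k\ge0}$ with positive weights and mean $\lambda$. Put $\tau_k=v_k^{-1}\sum_{j\le k}(\lambda-j)v_j$. Define $\nu_k=T_k-\tau_kw_k$, and use $\tau_k$ and $\tau_k+k-\lambda$ in place of $\lambda$ and $k$ in the definitions of $\Psi_k$ and $m_k$. Then (1.5) holds with the same proof.

\section{{\bf Non-Uniform Bounds}}

\noindent
In applications, the weights $w_k$ in (1.5) are not known. It is convenient to work with
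$$
\gamma_k=G_k(w_k+v_k,\nu_k),\qquad
J_k(t)=\frac t\lambda\,\log\Big(1+\frac t{kv_k}\Big)\quad(t\ge0).
$$
The function $J_k$ is increasing and convex. Since $kv_k=\lambda v_{k-1}$, it satisfies
\begin{equation}
J_k(2t)\le4J_k(t),\qquad J_k(t)\le\frac{t^2}{\lambda^2v_{k-1}}. \tag{4.1}
\end{equation}

\vskip2mm
{\bf Proposition 4.1.} {\sl We have $D\le4\sum_{k\ge1}\gamma_k$. For all $k\ge1$,
\begin{equation}
\gamma_k\le J_k(|\nu_k|), \tag{4.2}
\end{equation}
\begin{equation}
\gamma_k\le C\log(2+\lambda)\,|\nu_k|/\lambda . \tag{4.3}
\end{equation}
If $\nu_k\ge0$ and $k\ge\lambda/4$, or if $\nu_k\le0$ and $k\notin[\lambda/2,2\lambda]$, then
\begin{equation}
\gamma_k\le4|\nu_k|/\lambda . \tag{4.4}
\end{equation}}

{\bf Proof.} By (1.5), the relative entropy of $(w+v)/2$ is at most $\frac12\sum\gamma_k$. The first assertion now follows from the last inequality in (2.1). For the others, put $u=w_k+v_k$ and $x=|\nu_k|/u$.

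\vskip2mm
{\bf Case 1}: $\nu_k\ge0$. The definition of $\Psi_k$ gives $\Psi_k(x)\le\frac x\lambda\log(1+\frac xk)$, and (4.2) follows from $u\ge v_k$. By (2.3), we also have $\gamma_k\le\nu_k\ell_k$. Here $\ell_k\le\ell_1\le C\log(2+\lambda)/\lambda$ and $\ell_k\le1/\min(k,\lambda)$. This proves (4.3) and (4.4).

\vskip2mm
{\bf Case 2}: $\nu_k<0$. Now $x<a=\min(k,\lambda)$, and
$$
\Psi_k(-x)=\int_0^x\frac{x-t}{(\lambda-t)(k-t)}\,dt .
$$
Using $\frac{x-t}{\lambda-t}\le\frac x\lambda$, we get $\Psi_k(-x)\le\frac x\lambda\log\frac k{k-x}$. By (2.2),
$$
\frac k{k-x}=1+\frac{|\nu_k|}{T_{k-1}+kv_k}\le1+\frac{|\nu_k|}{kv_k},
$$
which gives (4.2). Using $\frac{x-t}{a-t}\le\frac xa$ instead, we get
$$
\Psi_k(-x)\le\frac xa\,\log\Big(1+\frac a{|k-\lambda|}\Big)\le\frac x{|k-\lambda|}.
$$
This proves (4.4). It also proves (4.3), except when $|k-\lambda|<1/2$. In that case, $\lambda>1/2$ and $v_k\ge c/\sqrt\lambda$ by Stirling's formula. Since $|\nu_k|\le kw_k\le k$, the bound (4.3) then follows from (4.2). \qed

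\vskip3mm
Summing (4.3) over $k$ proves Corollary 1.5, because $\sum_k|\nu_k|\le\lambda\,\E\,|W^*-W|$ for any coupling.

\section{{\bf Upper Bounds for Dependency Graphs}}

\noindent
We return to sums of indicators. For a set $A$ of indices, put $X_A=\prod_{l\in A}X_l$, and let $W_A$ be the sum of the $X_l$ with $l\notin\bigcup_{i\in A}N_i$. Then $W_A$ is independent of $(X_i)_{i\in A}$. We abbreviate $S_i=S_{ii}$, so that $W_i=W-S_i$ and $W_{ij}=W-S_{ij}$. Double sums run over all $i$ and all $j\in N_i$.

\vskip3mm
{\bf Lemma 5.1.} {\sl We have $\nu_k=\beta_k-\alpha_k$, where
$$
\alpha_k=\sum_ip_i\,\P\{W_i<k\le W\},\qquad\beta_k=\sum_i\P\{X_i=1,\ W_i<k<W\}.
$$
Moreover, $\sum_k(\alpha_k+\beta_k)=\lambda\theta$.}

\vskip2mm
{\bf Proof.} By the independence of $X_i$ and $W_i$,
$$
T_{k-1}=\sum_i\E\,(X_i-p_i)1_{\{W\ge k\}}=\sum_i\E\,(X_i-p_i)1_{\{W_i<k\le W\}}.
$$
Subtract $kw_k=\sum_i\P\{X_i=1,\ W_i<k=W\}$ and use (2.2). Summation over $k$ gives $\sum_k\alpha_k=\sum_ip_i\E S_i=b_1$ and $\sum_k\beta_k=\sum_i\E X_i(S_i-1)=b_2$. \qed

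\vskip3mm
For the rest of this section, the hypotheses of Theorem 1.2 are in force. Put $\omega_k=\log(2+\lambda)$ for $k\le\lambda/4$, and $\omega_k=1$ otherwise. This sequence is non-increasing. Write $\|t\|=\sum_k\omega_k|t_k|$.

\vskip3mm
{\bf Lemma 5.2.} {\sl There are non-negative sequences $g,\rho$ such that $\alpha_k+\beta_k\le g_k+\rho_k$ and
$$
\sum_{k\ge1}J_k(g_k)\le C_r\theta^2,\qquad\|\rho\|\le C_r\lambda\,(\theta^2+\theta_r).
$$}

{\bf Proof.} List the successes in $N_i$ in a fixed order, with $i$ last if $X_i=1$. If $j\in N_i$ is a success, let $K_{ij}$ be $W_i$ plus the position of $j$ in this list. Then
$$
\alpha_k+\beta_k=\sum_{i,j}\E\,Y_{ij}1_{\{K_{ij}=k\}},\qquad W_{ij}<K_{ij}\le W_{ij}+S_{ij}.
$$
Let $\rho'_k$ be the part of this sum coming from the events $S_{ij}\ge r$. Since $Y_{ij}$ and $W_{ij}$ are independent,
\begin{equation}
\alpha_k+\beta_k\le\rho'_k+\sum_{i,j}\E Y_{ij}\sum_{s=1}^{r-1}\P\{W_{ij}=k-s\}. \tag{5.1}
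\end{equation}

Clearly, $\sum_k\rho'_k\le\lambda\theta_r$. To treat small $k$, bound $1_{\{S_{ij}\ge r\}}$ by the sum of $X_A$ over the $r$-element sets $A\subset N_i\cup N_j$. For $B=A\cup\{i,j\}$, we have $K_{ij}>W_B$, and $W_B$ is independent of $Y_{ij}X_A$. Hence
$$
\sum_{k\le\lambda/4}\rho'_k\le\lambda\theta_r\max_{|B|\le r+2}\P\{W_B\le\lambda/4\}.
$$
Here $\E W_B\ge\lambda-(r+2)\mu$ and $\Var(W_B)\le\lambda+b_2\le2\lambda$. If $\lambda\ge r+2$, Chebyshev's inequality bounds the last probability by $32/\lambda$. Otherwise, it is trivially at most $(r+2)/\lambda$. Thus $\|\rho'\|\le C_r\lambda\theta_r$.

Next, let $q$ be the distribution of $W_{ij}$, and let $v'$ be the Poisson distribution with the same mean $\lambda'$. Since $\lambda-2\mu\le\lambda'\le\lambda$, we have $\lambda'\ge\lambda/2$ and $v'_m\le2v_m$. The value of $\theta$ for the summands of $W_{ij}$ is at most $2\theta$. So Theorem 1.1, together with (1.6) and Lemma 5.1, gives
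\begin{equation}
\sum_m|q_m-v'_m|\le4\theta,\qquad\sum_mv'_mf(q_m/v'_m)\le C\theta\log(2+\lambda). \tag{5.2}
\end{equation}
Put $u_m=e^{2+\lambda/10}v_m$ for $m\le\lambda/4$, and $u_m=v_m$ otherwise. Let $\eta_m^{ij}=(q_m-2u_m)_+$.

For $m>\lambda/4$, we have $\eta_m^{ij}\le|q_m-v'_m|$. If $m\le\lambda/4$ and $\eta_m^{ij}>0$, then $\log(q_m/v'_m)\ge2+\lambda/10$, and (2.1) gives $v'_mf(q_m/v'_m)\ge(1+\lambda/10)\,q_m$. Therefore, by (5.2),
$$
\|\eta^{ij}\|\le4\theta+C\theta\,\frac{\log^2(2+\lambda)}{1+\lambda/10}\le C\theta .
$$

In view of (5.1), we may take
$$
g_k=2\lambda\theta\sum_{s=1}^{r-1}u_{k-s},\qquad
\rho_k=\rho'_k+\sum_{i,j}\E Y_{ij}\sum_{s=1}^{r-1}\eta^{ij}_{k-s},
$$
where terms with negative indices are zero. The bound on $\|\rho\|$ follows, since $\omega$ is non-increasing. By (4.1),
$$
\sum_kJ_k(g_k)\le4r\theta^2\sum_{s=1}^{r-1}\sum_m\frac{u_m^2}{v_{m+s-1}}
\le4r^2\theta^2\sum_m\frac{u_m^2}{v_m}\Big(1+\frac{m+r}\lambda\Big)^r .
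$$
The last sum is at most $C_r$. Indeed, $\E\,(Z/\lambda)^r\le C_r$ for $\lambda\ge1$, and Chernoff's bound gives $\P\{Z\le\lambda/4\}\le e^{-\lambda f(1/4)}\le e^{-\lambda/5}$. \qed

\vskip3mm
The estimate (4.4) does not cover negative values of $\nu_k$ near the mean, where $W$ could have a heavy atom. The next lemma bounds their contribution by a small multiple of $D$ itself, up to terms already under control.

\vskip3mm
{\bf Lemma 5.3.} {\sl Let $0\le t_k\le\alpha_k$, with $t_k=0$ outside $[\lambda/2,2\lambda]$. Then
$$
\sum_{k\ge1}J_k(t_k)\le\frac{2r}\lambda\sum_kt_k+2\theta_r+4\mu D .
$$}

{\bf Proof.} Write
$$
\alpha_k=\sum_{s\ge0}\alpha_{k,s},\qquad \alpha_{k,s}=\sum_ip_i\,\P\{W=k+s,\ S_i>s\}.
$$
Since $\sum_ip_iS_i\le\mu W$, we have
\begin{equation}
\sum_{s=0}^{m-1}\alpha_{m-s,s}\le\mu mw_m,\qquad\alpha_{m-s,s}\le\frac{\mu mw_m}{s+1}. \tag{5.3}
\end{equation}
In particular, $\alpha_{k,s}\le kw_{k+s}$. Split $t_k=\sum_st_{k,s}$ with $0\le t_{k,s}\le\alpha_{k,s}$, and put $h_m=(\log(w_m/v_m)-1)_+$.

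For $k\ge\lambda/2$, we have $v_{k+s}\le2^sv_k$. Jensen's inequality with the weights $2^{-s-1}$ therefore gives
$$
\lambda J_k(t_k)\le\sum_st_{k,s}\log\Big(1+2\cdot4^s\,\frac{w_{k+s}}{v_{k+s}}\Big)\le\sum_st_{k,s}\big(2(s+1)+h_{k+s}\big).
$$
We sum the two parts over $k$ separately. First,
$$
\sum_{k,s}(s+1)\,t_{k,s}\le r\sum_kt_k+\sum_ip_i\,\E S_i^21_{\{S_i>r\}}\le r\sum_kt_k+\lambda\theta_r .
$$
The last step uses $p_iS_i\le\sum_{j\in N_i}Y_{ij}$ and $S_i1_{\{S_i>r\}}\le\binom{S_{ij}}r$.

Second, the coefficient of $h_m$ is at most the sum of $\alpha_{k,m-k}$ over $1\le k\le\min(m,2\lambda)$. This sum is at most $4\mu\lambda w_m$. For $m\le4\lambda$, this follows from the first inequality in (5.3). For $m>4\lambda$, there are at most $2\lambda$ terms, each at most $2\mu w_m$ by the second inequality. It remains to note that $\sum_mw_mh_m\le D$, by (2.1). \qed

\vskip3mm
{\bf Proof of (1.3).} We divide the indices $k\ge1$ into three classes.

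If $|\nu_k|\le2g_k$, then $\gamma_k\le4J_k(g_k)$ by (4.1)--(4.2). For all other $k$, Lemmas 5.1--5.2 give $|\nu_k|\le2\rho_k$.

The second class consists of those remaining $k$ for which $\nu_k<0$ and $\lambda/2\le k\le2\lambda$. Put $t_k=|\nu_k|/2$ on this class and $t_k=0$ elsewhere. Then $t_k\le\min(\alpha_k,\rho_k)$, and $\gamma_k\le4J_k(t_k)$ on this class.

In the third class, $\gamma_k\le C\omega_k\rho_k/\lambda$, by (4.3) for $k\le\lambda/4$ and by (4.4) otherwise.

Proposition 4.1 and Lemmas 5.2--5.3 now yield
$$
D\le4\sum_k\gamma_k\le C_r(\theta^2+\theta_r)+64\mu D .
$$
Since $W$ is bounded, $D$ is finite. As $64\mu\le0.64$, we obtain (1.3). \qed

\section{{\bf Lower Bounds. Subgraph Counts}}

\noindent
Apply Cauchy's inequality to $\sigma^2-\lambda=\sum_k(k-\lambda)^2(w_k-v_k)$, and use the second inequality in (2.1). This gives
$$
(\sigma^2-\lambda)^2\le2D\,\big(\E\,(W-\lambda)^4+\E\,(Z-\lambda)^4\big).
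$$
Let $\kappa_4$ be the fourth cumulant of $W$. If $\lambda\ge1$ and $\theta\le1$, then $\sigma^2\le2\lambda$. The two fourth moments are then at most $12\lambda^2+|\kappa_4|$ and $4\lambda^2$, so that
\begin{equation}
D\ge\frac{(\sigma^2-\lambda)^2}{32\lambda^2+2|\kappa_4|}. \tag{6.1}
\end{equation}
Here $\kappa_4$ is the sum of the joint cumulants of $X_{i_1},\dots,X_{i_4}$. A joint cumulant vanishes unless its indices form a connected set in the dependency graph.

\vskip3mm
{\bf Proof of (1.4).} We have $S_{ij}\le2\Delta+2$, so $\theta_{2\Delta+3}=0$, and (1.3) gives the upper bound. Each joint cumulant is at most $Cp_{i_1}$ in absolute value, and each $i_1$ belongs to at most $C_\Delta$ connected quadruples. Hence $|\kappa_4|\le C_\Delta\lambda$, and (6.1) gives the lower bound. \qed

\vskip3mm
{\bf Proof of Theorem 1.3.} In this proof, all constants may depend on $\Gamma$. Let $X_i$ indicate the presence of the copy $\Gamma_i\subset K_n$. Two copies are adjacent if they share an edge. Every copy has a neighbour, and $p_ip_j\le p\,\E X_iX_j$ for adjacent copies. Hence $b_1\le2pb_2\le b_2/2$, which gives
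$$
\frac\theta3\le\frac{\sigma^2}\lambda-1\le\theta .
$$
By symmetry, $p^{e_\Gamma}\le\mu=b_1/\lambda\le\theta\le1/100$. Thus Theorem 1.2 and (6.1) apply. It suffices to show that $\theta_r\le C\theta^2$ for a suitable $r$, and that $|\kappa_4|\le C\lambda$.

Let $U$ be a union of a bounded number of copies. We claim that
\begin{equation}
\sum_lp^{|\Gamma_l\setminus U|}\le C(\theta+p), \tag{6.2}
\end{equation}
where the sum is over the copies that share an edge with $U$ but are not contained in $U$, and $|\cdot|$ counts edges.

There are boundedly many copies with all their vertices in $U$, and each contributes at most $p$. Any other copy meets the vertex set of $U$ in an induced subgraph $\Gamma'$ of $\Gamma$ with $v_{\Gamma'}<v_\Gamma$ and $e_{\Gamma'}\ge1$. The copies with a given $\Gamma'$ contribute at most $Cn^{v_\Gamma-v_{\Gamma'}}p^{e_\Gamma-e_{\Gamma'}}$. On the other hand, since $n\ge2v_\Gamma$, every copy meets at least $cn^{v_\Gamma-v_{\Gamma'}}$ other copies exactly in $\Gamma'$. Therefore $n^{v_\Gamma-v_{\Gamma'}}p^{e_\Gamma-e_{\Gamma'}}\le Cb_2/\lambda\le C\theta$, and (6.2) follows.

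Take $r=\binom{e_\Gamma(e_\Gamma+1)}{e_\Gamma}+1$. Given $j\in N_i$ and an $r$-element set $A\subset N_i\cup N_j$, add the copies from $A$ one at a time to $\Gamma_i\cup\Gamma_j$. A step that adds no edge can be made in boundedly many ways. The total weight of the steps that add an edge is bounded by (6.2). At least $e_\Gamma$ steps must add an edge. Otherwise, the final union would have at most $e_\Gamma(e_\Gamma+1)$ edges and would contain fewer than $r$ copies. Consequently,
$$
\sum_A\E X_iX_jX_A\le C(\theta+p)^{e_\Gamma}\,\E X_iX_j\le C\theta\,\E X_iX_j .
$$
For $j\ne i$, we have $\E Y_{ij}X_A\le2\,\E X_iX_jX_A$, while $\E Y_{ii}X_A=p^{e_\Gamma}\E X_iX_A$. Hence
$$
\theta_r\le C\theta\,\big(2b_2/\lambda+p^{e_\Gamma}\big)\le C\theta^2 .
$$

Finally, every product of moments occurring in a joint cumulant is at most $\E X_{i_1}\cdots X_{i_4}$. A connected quadruple can be ordered so that each copy after the first shares an edge with an earlier one. Three applications of (6.2), allowing also for steps that add no edge, give $|\kappa_4|\le C\lambda$. \qed

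\section{{\bf Sharpness. Comparison with Other Bounds}}

\noindent
We first show that the constant in (1.5) is optimal, and that for small perturbations of the Poisson law the inequality loses at most a factor $2$.

\vskip3mm
{\bf Proposition 7.1.} {\sl Let $w=v+ta$, where $a\ne0$ is a finitely supported sequence with $\sum a_k=\sum ka_k=0$. As $t\to0$, the ratio of the right-hand side of $(1.5)$ to $D$ has a limit in $[1,2]$. The infimum of these limits over $a$ is $1$.}

\vskip2mm
{\bf Proof.} Write $\nu_k=tn_k$. The two quantities are asymptotic to $\frac{t^2}2\sum n_{k+1}^2/(\lambda^2v_k)$ and $\frac{t^2}2\sum a_k^2/v_k$, respectively. Expand
$$
A(z)=\sum_ka_kz^k=e^{\lambda(z-1)}\sum_{m\ge2}c_m(z-1)^m .
$$
By (2.2), $n_{k+1}-n_k=\lambda a_k-(k+1)a_{k+1}$, with $n_0=0$. Hence
$$
\sum_{k\ge0}n_{k+1}z^k=\frac{A'(z)-\lambda A(z)}{z-1}=e^{\lambda(z-1)}\sum_{m\ge2}mc_m(z-1)^{m-2}.
$$
The Parseval identity for Charlier polynomials (see \cite{ZH}) then gives
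$$
\sum_k\frac{a_k^2}{v_k}=\sum_{m\ge2}\frac{m!\,c_m^2}{\lambda^m},\qquad
\sum_k\frac{n_{k+1}^2}{\lambda^2v_k}=\sum_{m\ge2}\frac m{m-1}\,\frac{m!\,c_m^2}{\lambda^m}.
$$
This proves the first assertion. The admissible sequences $a$ are dense in the subspace $c_0=c_1=0$ of $\ell^2(1/v)$. Approximating a single term with large $m$ proves the second. \qed

\vskip3mm
To see that the logarithm in (1.6) is needed, take an integer $\lambda$ and $w=(1-\ep)v+\ep\delta_\lambda$. Then $\sum|\nu_k|=\ep\lambda$, whereas $D\ge\frac\ep2\log\lambda-1$.

To see that $\theta_r$ is needed in (1.3), take $m^3$ independent indicators of probability $m^{-3}$. Add $m$ identical copies of one further independent indicator of probability $m^{-5}$, and join these copies into a clique. For large $m$, the hypotheses of Theorem 1.2 hold and $\theta^2\le9m^{-6}$. But $w_m\ge m^{-5}/3$, so (2.1) gives $D\ge cm^{-4}\log m$.

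For a comparison with (1.2), let $X_i=\xi_i\xi_{i+1}$, where $\xi_1,\dots,\xi_n$ are independent Bernoulli variables with parameter $p\le1/20$, arranged on a circle. Here
$$
\lambda=np^2,\qquad\theta=2p+3p^2,\qquad\sigma^2/\lambda-1=2p-3p^2 .
$$
By (1.4), $D$ has order $p^2$ whenever $\lambda\ge1$. The right-hand side of (1.2) is at least $n-1$ times the mutual information of $X_1$ and $X_2$, and hence at least $c\lambda p\log(1/p)$. It need not even tend to zero with $p$.

Lastly, let $W$ count the triangles in $G(n,p)$. Then $\sigma^2/\lambda-1$ has order $np^2$, and Theorem 1.3 gives
$$
c\,n^2p^4\le D(W||Z)\le C\,n^2p^4\qquad\text{for}\quad\frac Cn\le p\le\frac c{\sqrt n}.
$$
With $M=\binom n3$, we have $w_M=p^{n(n-1)/2}$ and $v_M\le(ep^3)^M\le p^{2M}$. Therefore
$$
1+\chi^2(W,Z)\ge w_M^2/v_M\ge p^{\,n(n-1)-2M}\to\infty .
$$
Thus the entropy estimate in (1.1) extends to this model, although the $\chi^2$ estimate from which it was derived does not.

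\end{document}
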